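\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HL}{\ensuremath{\mathcal{HL}^{\downarrow}}}
\newcommand{\SAT}{\HL\textup{-trans-SAT}}
\newcommand{\NEXP}{\textup{NEXPTIME}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\east}{\mathit{east}}
\newcommand{\north}{\mathit{north}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}~}

\title{Complexity of the Hybrid Binder over Transitive Frames:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of a theorem of Mundhenk, Schneider,
Schwentick, and Weber: over transitive frames, hybrid logic with nominals and
the binder $\dn$ has a \NEXP-complete satisfiability problem.

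The upper bound uses no trees. We keep one cluster of each type, discard all
edges between clusters, and replace these edges by an inclusion between sets of
subformulae. The only result used without proof is the hardness of a standard
tiling problem, from which we obtain the lower bound.
\end{abstract}

\section{Introduction}

Hybrid logic adds names for states to the modal language. A \emph{nominal} is a
name fixed by the model, whereas the \emph{binder} $\dn x$ gives the name $x$
to the state at which it is evaluated. We write \HL\ for the modal language
with these two additions.

\head{Transitive Frames.}
Satisfiability for \HL\ is undecidable over arbitrary frames \cite{ABM99}.
Mundhenk, Schneider, Schwentick, and Weber \cite{MSSW} discovered that it is
\NEXP-complete over transitive frames. The difficult half is the upper bound,
because some satisfiable formulae have infinite transitive models only.

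\head{The Known Proof.}
The argument of \cite{MSSW} unravels a model into an infinite tree of clusters.
A substitution lemma for subtrees brings this tree into a normal form. The tree
is then folded into a finite one with back references, compressed to
exponential size by removing duplicates, and verified by a modified model
checking algorithm. Unravelling duplicates named states, which must be merged
again to obtain a model. The size of clusters and the lower bound come from
results on monadic first-order logic. Later work quotes the theorem (see, e.g.,
\cite{MMS09,Cia13}), and we know of no essentially different proof.

\head{A Shorter Route.}
We attach two sets of subformulae to a cluster $b$: the set $A_b$ of those true
somewhere in $b$, and the set $B_b$ of those true somewhere strictly after $b$.
We keep one cluster for each pair $(A_b,B_b)$ and declare that
\[
  c \text{ comes after } b \quad\text{iff}\quad A_c\cup B_c\subseteq B_b .
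\]
This relation is transitive. It may have cycles, but they are removed by taking
countably many copies of each cluster on a cycle. A cluster with a named state
is never on a cycle, so it is never duplicated. These two steps replace all the
tree constructions above, and the algorithm only has to check one equation per
cluster, the nominals, and the presence of the input formula.

\head{Origins of the Ideas.}
From \cite{MSSW} we take the decomposition into clusters and the insight that
variables become false once their cluster is left, so that a set of subformulae
summarizes the future. Evaluating a part of a model relative to such a set
appears, for the modal language, in Shapirovsky's work on sums of frames
\cite{Sha22}. Our two steps are versions of transitive filtration and of
Segerberg's bulldozing \cite{Seg71,BdRV01}, which Blackburn \cite{Bla93}
combined for languages with nominals but without binders. What we add is that
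both can be applied to \emph{whole clusters} in place of states, and that they
then respect the binder. The size of clusters is bounded by the classical
counting argument for monadic logic \cite{BGG97}, which also underlies the
bound in \cite{MSSW}. The lower bound uses the usual binary coding of a torus
\cite{BGG97,Tob00}; for hybrid logics over complete frames see also
\cite{MS09}.

\head{Legend.}
Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:main} contains
the entire proof, and Section~\ref{sec:concl} reviews where the hypotheses are
used.

\section{Hybrid Logic}\label{sec:prelim}

\noindent\textbf{Syntax and Semantics.}~
The formulae of \HL\ are given by
\[
  \psi ::= a \mid \neg\psi \mid \psi\wedge\psi \mid \Diamond\psi \mid \dn x.\psi ,
\]
where $x$ is a state variable and $a$ is a propositional atom, a nominal, or a
state variable. Other connectives and $\Box$ are abbreviations. A
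\emph{model} $\M=(M,R,V)$ consists of a nonempty set $M$, a relation
$R\subseteq M\times M$, and a valuation $V$ that maps propositional atoms to
subsets of $M$ and nominals to singletons. It is \emph{transitive} if $R$ is,
and \emph{complete} if $R=M\times M$.

An \emph{assignment} $g$ is a \emph{partial} map from state variables to
states. The empty assignment is written $\emptyset$, and $g^x_s$ maps $x$ to
$s$ and agrees with $g$ elsewhere. Besides the Boolean clauses, we have
\begin{alignat*}{2}
  \M,g,s &\models a &&\quad\text{iff}\quad s\in V(a),
        \text{ for propositional atoms and nominals } a,\\
  \M,g,s &\models x &&\quad\text{iff}\quad g(x)\text{ is defined and equals } s,\\
  \M,g,s &\models \Diamond\psi &&\quad\text{iff}\quad
        \M,g,t\models\psi\text{ for some $t$ with } sRt,\\
  \M,g,s &\models \dn x.\psi &&\quad\text{iff}\quad \M,g^x_s,s\models\psi .
\end{alignat*}
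For total assignments this is the standard semantics.

\head{The Satisfiability Problem.}
\SAT\ asks whether a given formula holds at some state of some transitive model
under some total assignment. Replacing free variables by fresh nominals does
not change the answer. We therefore assume that the input is a \emph{sentence},
that is, has no free variables. Its truth then does not depend on the
assignment, whether total or not.

\head{Clusters.}
In a transitive model, call $s$ and $t$ equivalent if $s=t$ or $sRtRs$. The
equivalence classes are the \emph{clusters}. On each cluster, $R$ is either
full or empty. For distinct clusters $b,c$, write $b\prec c$ if some state of
$b$ sees some state of $c$. By transitivity, every state of $b$ then sees every
state of $c$, and $\prec$ is irreflexive and transitive.

\section{The Complexity of \HL\ over Transitive Frames}\label{sec:main}

\begin{theorem}[\cite{MSSW}]\label{thm:main}
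\SAT\ is \NEXP-complete.
\end{theorem}

It helps to keep in mind the sentence
\[
  \Diamond\top\wedge\Box\Diamond\top\wedge\Box\dn x.\neg\Diamond x ,
\]
a variant of an example in \cite{MSSW}. It holds in $(\mathbb N,<)$, but in no
finite transitive model. All states of $(\mathbb N,<)$ look alike, and yet they
cannot be collapsed into one reflexive state, because the binder distinguishes
seeing oneself from seeing a copy of oneself. Our finite certificates will
therefore have two relations: one inside clusters, and one between clusters
that means ``sees a copy of''.

We first settle the lower bound, for which a single cluster suffices.

\subsection{Hardness via Complete Frames}

An instance of the \emph{torus tiling problem} consists of a finite set $T$ of
tiles, relations $H,K\subseteq T\times T$, and a word $t_0\dots t_{m-1}$ over
$T$. Let $Z=\mathbb Z/2^{m+1}\mathbb Z$. The question is whether there is a map
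$\tau\colon Z^2\to T$ with $\tau(j,0)=t_j$ for all $j<m$ and
\[
  \big(\tau(k,l),\tau(k+1,l)\big)\in H,\qquad
  \big(\tau(k,l),\tau(k,l+1)\big)\in K
\]
for all $k,l\in Z$. This problem is \NEXP-hard; see
\cite[Section~6.1]{BGG97} and \cite[Corollary~3.3]{Tob00}.

\begin{lemma}\label{lem:hard}
\SAT\ is \NEXP-hard.
\end{lemma}

\begin{proof}
We use the tiles as propositional atoms. Further atoms $p_0,\dots,p_m$ and
$q_0,\dots,q_m$ give each state a \emph{position} in $Z^2$, in binary with the
least significant bit first. Let $\pi_j$ be the conjunction of literals that
describes the position $(j,0)$. For an atom $a$, put
$\hat a=\Diamond(x\wedge a)$; in a complete model this says that $a$ holds at
the state named $x$. With $\oplus$ for exclusive or, let
\[
  \east=\bigwedge_{j\le m}\Big(
     \big(p_j\leftrightarrow(\hat p_j\oplus{\textstyle\bigwedge_{k<j}}\hat p_k)\big)
     \wedge(q_j\leftrightarrow\hat q_j)\Big),
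\]
and define $\north$ by exchanging $p$ and $q$. In a complete model, these
formulae say that the current position is that of $x$ plus $(1,0)$ and plus
$(0,1)$, respectively. Consider the conjunction of the following sentences,
which can be computed in polynomial time.
\begin{align}
  &\dn x.(\Diamond x\wedge\Box\Diamond x) \label{t1}\\
  &\Box\dn x.(\Diamond\east\wedge\Diamond\north) \label{t2}\\
  &\Box\Big(\big(\bigvee_{t\in T}t\big)\wedge\bigwedge_{j<m}(\pi_j\to t_j)\Big) \label{t3}\\
  &\Box\dn x.\Box\Big(\bigwedge_{(t,u)\notin H}\neg(\east\wedge\hat t\wedge u)
     \;\wedge\bigwedge_{(t,u)\notin K}\neg(\north\wedge\hat t\wedge u)\Big) \label{t4}
\end{align}
Given a tiling $\tau$, the conjunction holds in the complete model on $Z^2$ in
which $z$ has position $z$ and satisfies exactly the tile $\tau(z)$.

Conversely, let it hold at a state $s$ of a transitive model. By \eqref{t1},
the successors of $s$ form a complete submodel that contains $s$ and is closed
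under $R$, so we may work in this submodel. By \eqref{t2}, every position
occurs in it. For each position choose a state with that position and, by
\eqref{t3}, a tile true at that state, taking $t_j$ for $(j,0)$ when $j<m$. By
\eqref{t4}, these choices form a tiling.
\end{proof}

\subsection{Quasi-Models for \HL}

Fix a sentence $\varphi$ of length $n$, and let $\Sigma$ be the set of its
subformulae, so that $|\Sigma|\le n$. From now on we consider only the
propositional atoms, nominals, and variables that occur in $\varphi$. There are
fewer than $n$ variables, as each of them comes with a binder.

A \emph{block} is a tuple $b=(C_b,R_b,V_b,B_b)$. Here $C_b$ is a nonempty set
of states, $R_b$ is either $C_b\times C_b$ or empty, $V_b$ maps propositional
atoms and nominals to arbitrary subsets of $C_b$, and $B_b\subseteq\Sigma$. We
think of $B_b$ as the formulae promised to hold after the block. For
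$s\in C_b$ and assignments $g$ into $C_b$, define $b,g,s\Vdash\psi$ by the same
clauses as $\models$, except that
\[
  b,g,s\Vdash\Diamond\psi \quad\text{iff}\quad
  \psi\in B_b\ \text{ or }\ b,g,t\Vdash\psi\text{ for some $t$ with } sR_bt .
\]
The formulae that the block delivers are collected in
\[
  A_b=\{\psi\in\Sigma \mid b,\emptyset,s\Vdash\psi\text{ for some } s\in C_b\}.
\]
In particular, a nominal belongs to $A_b$ iff it holds at some state of $b$.

\begin{definition}
A \emph{quasi-model} is a set $Q$ of pairwise disjoint blocks together with a
transitive relation $\prec$ on $Q$ such that
\begin{itemize}
\item[(Q1)] $B_b=\bigcup\{A_c\mid b\prec c\}$ for every $b\in Q$;
\item[(Q2)] each nominal holds at exactly one state of $\bigcup_{b\in Q}C_b$,
  and the block $b$ of that state satisfies $b\not\prec b$;
\item[(Q3)] $\varphi\in A_b$ for some $b\in Q$.
\end{itemize}
It is \emph{strict} if $\prec$ is irreflexive.
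\end{definition}

Strict quasi-models are just transitive models in another notation.

\begin{lemma}\label{lem:strict}
The sentence $\varphi$ is satisfiable in a transitive model iff there is a
strict quasi-model.
\end{lemma}

\begin{proof}
Let $Q$ be a nonempty set of disjoint blocks, with an irreflexive and
transitive relation $\prec$ satisfying (Q1) and (Q2). Its \emph{sum} $\M$ is
the union of the structures $(C_b,R_b,V_b)$, with all edges in $C_b\times C_c$
added whenever $b\prec c$. This is a transitive model. Call an assignment $g$
\emph{admissible for $b$} if each of its values lies in $b$ or in a block
$d\prec b$, and let $g_b$ be the restriction of $g$ to the variables that it
maps into $C_b$. We claim that
\begin{equation}\label{eq:truth}
  \M,g,s\models\psi \quad\text{iff}\quad b,g_b,s\Vdash\psi
\end{equation}
for all $\psi\in\Sigma$, $b\in Q$, $s\in C_b$, and $g$ admissible for $b$.

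We use induction on $\psi$. Atoms and Boolean connectives are immediate. For
the binder, note that $g^x_s$ is admissible for $b$ and that
$(g^x_s)_b=(g_b)^x_s$. Now let $\psi=\Diamond\chi$. The successors of $s$ in
$\M$ are its $R_b$-successors, to which the induction hypothesis applies
directly, and the states of the blocks $c$ with $b\prec c$. For such a block
$c$, the assignment $g$ is admissible by transitivity. Moreover
$g_c=\emptyset$, since a value of $g$ in $c$ would imply $c\prec c$. By the
induction hypothesis, $\M,g,t\models\chi$ for some $t\in C_c$ iff
$\chi\in A_c$. By (Q1), this happens for some $c$ with $b\prec c$ iff
$\chi\in B_b$. This proves \eqref{eq:truth}.

Taking $g=\emptyset$, we see that $\varphi$ holds somewhere in $\M$ iff (Q3)
holds. This gives the ``if'' direction.

Conversely, a transitive model in which $\varphi$ holds somewhere is the sum of
its clusters, ordered as in Section~\ref{sec:prelim}. To turn the clusters into
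blocks, define all sets $B_b$ simultaneously by recursion on the length of
$\psi\in\Sigma$: put $\psi$ into $B_b$ iff $\psi\in A_c$ for some $c$ with
$b\prec c$. This is well defined, because the evaluation of $\psi$ in $c$
consults $B_c$ only on proper subformulae of $\psi$. Now (Q1) and (Q2) hold by
construction, and (Q3) follows from \eqref{eq:truth}.
\end{proof}

Strictness can always be achieved by copying blocks.

\begin{lemma}\label{lem:copy}
If there is a quasi-model, then there is a strict one.
\end{lemma}

\begin{proof}
Let $(Q,\prec)$ be a quasi-model. Take disjoint copies $b^0,b^1,b^2,\dots$ of
each block with $b\prec b$, and a single copy $b^0$ of every other block. Put
\[
  b^k\prec' c^l \quad\text{iff}\quad
  b\prec c\ \text{ and }\ (c\not\prec b\ \text{ or }\ k<l).
\]
This relation is irreflexive. To see that it is transitive, let
$b^k\prec'c^l\prec'd^m$. Then $b\prec d$. If also $d\prec b$, then $c\prec b$
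and $d\prec c$, whence $k<l<m$.

If $b\prec c$, then each copy $b^k$ precedes some copy of $c$. Indeed, if
$c\not\prec b$, take $c^0$; otherwise $c\prec c$, and we can take $c^{k+1}$.
If $b\not\prec c$, then $b^k$ precedes no copy of $c$. Hence (Q1) is preserved.
A block in which a nominal holds has only one copy, so (Q2) is preserved, and
so is (Q3).
\end{proof}

\subsection{Deciding \SAT}

It remains to make quasi-models small. We first bound the number of blocks and
then their size.

\begin{lemma}\label{lem:few}
If there is a quasi-model, then there is one with at most $4^n$ blocks.
\end{lemma}

\begin{proof}
Let $(Q,\prec)$ be a quasi-model, and call $(A_b,B_b)$ the \emph{type} of $b$.
Let $Q'\subseteq Q$ contain exactly one block of each type occurring in $Q$.
Then $|Q'|\le4^n$, and (Q3) is preserved. For $b,c\in Q'$, put
\[
  b\prec' c \quad\text{iff}\quad A_c\cup B_c\subseteq B_b .
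\]
This relation is transitive, since $b\prec'c\prec'd$ gives
$A_d\cup B_d\subseteq B_c\subseteq B_b$.

In (Q1), the inclusion $\supseteq$ holds by the definition of $\prec'$. For the
other inclusion, let $\psi\in B_b$ and choose $c\in Q$ with $b\prec c$ and
$\psi\in A_c$. By (Q1) for $Q$ and the transitivity of $\prec$, we have
$A_c\cup B_c\subseteq B_b$. So the block $c'\in Q'$ with the type of $c$
satisfies $b\prec'c'$ and $\psi\in A_{c'}$.

For (Q2), let the nominal $i$ hold in $b\in Q$. Then $b$ is the only block with
$i\in A_b$. Hence it is the only block of its type, and so belongs to $Q'$.
Since $b\not\prec b$, (Q1) for $Q$ gives $i\notin B_b$. Thus
$A_b\not\subseteq B_b$, and $b\not\prec'b$.
\end{proof}

\begin{lemma}\label{lem:small}
Every block $b$ has a restriction $b'$ to at most $n2^n$ states with
$B_{b'}=B_b$ and $A_{b'}=A_b$.
\end{lemma}

\begin{proof}
The \emph{colour} of a state is the set of propositional atoms and nominals
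true at it. There are at most $2^n$ colours. Obtain $b'$ by keeping $n$ states
of each colour, or all of them if there are fewer, and let $B_{b'}=B_b$. For
every $\psi\in\Sigma$ and every assignment $g$ into $C_{b'}$,
\begin{equation}\label{eq:witness}
  \text{if } b,g,t\Vdash\psi \text{ for some } t\in C_b,
  \text{ then } b,g,t'\Vdash\psi \text{ for some } t'\in C_{b'} .
\end{equation}
Indeed, if $t$ was discarded, then $n$ states of its colour were kept, and one
of them, $t'$, is not a value of $g$. Exchanging $t$ and $t'$ is an
automorphism of $b$ that fixes all values of $g$, so $b,g,t'\Vdash\psi$.

By induction on $\psi$, we obtain $b,g,s\Vdash\psi$ iff $b',g,s\Vdash\psi$, for
all $s\in C_{b'}$ and all $g$ into $C_{b'}$. The only case that is not
immediate is $\psi=\Diamond\chi$ with $\chi\notin B_b$ and $R_b$ full, and
there \eqref{eq:witness} moves a witness for $\chi$ into $b'$. One more
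application of \eqref{eq:witness}, with $g=\emptyset$, gives $A_{b'}=A_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Lemma~\ref{lem:hard}. For the upper bound, let $N=n2^n$.
Applying Lemma~\ref{lem:small} to all blocks of a quasi-model preserves
(Q1)--(Q3), because the types do not change and, in particular, no named state
is lost. So by Lemmas~\ref{lem:strict}--\ref{lem:small}, $\varphi$ is
satisfiable in a transitive model iff there is a quasi-model with at most
$4^n$ blocks of at most $N$ states each.

Guess a set of blocks within these bounds and a relation $\prec$ on it. For
each block $b$, tabulate $b,g,s\Vdash\psi$ for all $\psi$, $g$, and $s$, in
order of increasing length of $\psi$. The table has at most $n(N+1)^nN$
entries, each computed from at most $N$ earlier ones. Read off the sets $A_b$,
and accept iff $\prec$ is transitive and (Q1)--(Q3) hold. The running time is
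$2^{O(n^2)}$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have proved the theorem of \cite{MSSW} for the full language \HL, with any
number of nominals and state variables. The binder matters only twice: in
Lemma~\ref{lem:strict}, where variables are forgotten on leaving a block, and
in Lemma~\ref{lem:small}, where they mark fewer than $n$ states.
Lemmas~\ref{lem:copy} and~\ref{lem:few}, which pass between infinite models and
finite certificates, use nothing but inclusions between sets and transitivity.

Forgetting variables is sound because evaluation never returns to a cluster
that it has left. The operator $@$ and the past modality both allow such a
return, and adding either one makes the problem undecidable \cite{MSSW}.

\begin{thebibliography}{99}

\bibitem{ABM99}
C.~Areces, P.~Blackburn, and M.~Marx.
A road-map on complexity for hybrid logics.
In \emph{Computer Science Logic}, LNCS 1683, pages 307--321. Springer, 1999.

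\bibitem{Bla93}
P.~Blackburn.
Nominal tense logic.
\emph{Notre Dame Journal of Formal Logic}, 34(1):56--83, 1993.

\bibitem{BdRV01}
P.~Blackburn, M.~de Rijke, and Y.~Venema.
\emph{Modal Logic}. Cambridge University Press, 2001.

\bibitem{BGG97}
E.~B\"orger, E.~Gr\"adel, and Y.~Gurevich.
\emph{The Classical Decision Problem}. Springer, 1997.

\bibitem{Cia13}
M.~Cialdea Mayer.
A proof procedure for hybrid logic with binders, transitivity and relation
hierarchies (extended version). arXiv:1312.2894, 2013.

\bibitem{MMS09}
A.~Meier, M.~Mundhenk, T.~Schneider, M.~Thomas, V.~Weber, and F.~Weiss.
The complexity of satisfiability for fragments of hybrid logic, Part~I.
arXiv:0906.1489, 2009.

\bibitem{MS09}
M.~Mundhenk and T.~Schneider.
The complexity of hybrid logics over equivalence relations.
\emph{Journal of Logic, Language and Information}, 18(4), 2009.

\bibitem{MSSW}
M.~Mundhenk, T.~Schneider, T.~Schwentick, and V.~Weber.
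Complexity of hybrid logics over transitive frames.
arXiv:0806.4130, 2008.

\bibitem{Seg71}
K.~Segerberg.
\emph{An Essay in Classical Modal Logic}. Uppsala University, 1971.

\bibitem{Sha22}
I.~B. Shapirovsky.
Satisfiability problems on sums of Kripke frames.
\emph{ACM Transactions on Computational Logic}, 23(3), 2022. arXiv:2012.15347.

\bibitem{Tob00}
S.~Tobies.
The complexity of reasoning with cardinality restrictions and nominals in
expressive description logics.
\emph{Journal of Artificial Intelligence Research}, 12:199--217, 2000.

\end{thebibliography}
\end{document}
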